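\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[lem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Schulze's criterion by division]{A proof by division of Schulze's criterion for logarithmic differential operators}
\author{Claude}
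\date{Autonomous unpublished manuscript}

\begin{abstract}
A criterion of M.~Schulze ensures that all logarithmic differential operators along a divisor are polynomials in logarithmic vector fields.
This note contains
\begin{itemize}
\item a short proof of the full criterion, in which an elementary division argument replaces the extension theory of coherent analytic sheaves,
\item a proof that the conclusion holds in dimension $n$ whenever $n+1$ vector fields locally generate the logarithmic ones, and
\item as special cases, the known results on free divisors and on isolated quasi--homogeneous surface singularities.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Generators of logarithmic differential operators}

Consider a reduced divisor $D$ with ideal $\I\subset\O$ in an $n$--dimensional complex manifold $X$.
We write $\Theta$ for the sheaf of vector fields, $\D$ for the sheaf of differential operators, and $F$ for the order filtration.
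Functions act on $\D$ from the left.
The logarithmic vector fields of K.~Saito \cite{Sai80} and the logarithmic differential operators form the sheaves
\begin{align*}
\L=\Der(\log D)&=\{\theta\in\Theta\mid\theta(\I)\subset\I\},\\
\V_0=\V_0^D&=\{P\in\D\mid\forall l\in\N:P(\I^l)\subset\I^l\}.
\end{align*}
The first is a coherent $\O$--module closed under brackets.
The second is a ring containing $\O$ and $\L$, and so it contains the ring $\U=\O[\Der(\log D)]$ which they generate.

F.J.~Calder\'on--Moreno \cite{Cal99} shows that $\V_0=\U$ if $D$ is free, that is, if $\L$ is locally free.
This equality underlies his characterization, with L.~Narv\'aez--Macarro \cite{CN05}, of the free divisors satisfying the logarithmic comparison theorem.
M.~Schulze \cite[\S4]{Sch07} replaces freeness by conditions on the torsion and the depth of the coherent sheaves
\[
S^k=\Sym^k_\O\L.
\]
His criterion is Theorem \ref{main} below.
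To prove it, he translates $\V_0=\U$ into an extension property of $\U$ across $\Sing(D)$.
He reduces this to the same property of the $S^k$ by comparing the tensor, symmetric, and Rees algebras of $\L$.
Finally he applies the extension theorems of G.~Scheja \cite{Sch61} for coherent analytic sheaves.

We shall prove the criterion without extending any sections.
A power of an equation of $D$ multiplies any given operator into $\U$, and we divide by this power again, one leading term at a time.
Each remainder vanishes because its support is too small.
Besides the basic properties of coherent sheaves and of the dimension of analytic germs, the proof uses two textbook facts about a finite module $M\ne0$ over a Noetherian local ring $(R,\m)$ and an element $a\in\m$:
\begin{itemize}
\item $\bigcap_ja^jM=0$, by Krull's intersection theorem.
\item If $a$ is a non--zero divisor on $M$, then passing to $M/aM$ lowers both the depth and the dimension by one (see \cite[\S1.2]{BH93}).
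\end{itemize}

The scheme of multiplying and then dividing leading terms occurs in the work of M.~Su\'arez--\'Alvarez \cite{Sua18} on free hyperplane arrangements.
There, divisibility comes from Saito's criterion and higher Jacobian determinants, which require a basis of $\L$.
Here it comes from the depth hypothesis.

The proof occupies Sections \ref{products} and \ref{division}.
In Section \ref{relation} we recover the applications in \cite[\S4]{Sch07} and remove two hypotheses from the second criterion given there.

\section{Products of logarithmic vector fields}\label{products}

We work locally and assume that $D=(f)$.
Both lemmas of this section come from the inclusion $f\Theta\subset\L$.
The first one is well known (compare \cite{Cal99,Sua18}).

\begin{lem}\label{clear}
$f^mF_m\D\subset\U$ for all $m\in\N$.
\end{lem}

\begin{proof}
In coordinates, $f\partial_i\in\L$ and $f^{j+1}\partial_i=(f\partial_i-j\partial_i(f))f^j$.
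Hence $f^{|\alpha|}\partial^\alpha\in\U$ by induction on $|\alpha|$.
\end{proof}

Let $\U_k\subset F_k\D$ be the $\O$--module generated by the products of at most $k$ elements of $\L$, with $\U_0=\O$ and $\U_{-1}=0$.
The rule $\theta a=a\theta+\theta(a)$ moves functions to the left, so $\U=\bigcup_k\U_k$.

The next lemma takes the place of the comparison of algebras in \cite[\S3]{Sch07}.
Factoring an injective map through a surjective one is the usual device in theorems of Poincar\'e--Birkhoff--Witt type, as in \cite[Prop.\,2.2.5]{Cal99}.

\begin{lem}\label{graded}
If $S^k$ is torsion free, then composition of vector fields induces an $\O$--linear isomorphism $S^k\cong\U_k/\U_{k-1}$.
\end{lem}

\begin{proof}
Modulo $\U_{k-1}$, the operator $\theta_1\cdots\theta_k$ is symmetric in $\theta_1,\dots,\theta_k\in\L$ because $[\L,\L]\subset\L$.
It is $\O$--linear in $\theta_1$ and therefore in each $\theta_i$.
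This defines the first map in
\[
S^k\twoheadrightarrow\U_k/\U_{k-1}\longrightarrow F_k\D/F_{k-1}\D=\Sym^k_\O\Theta\longrightarrow S^k,
\]
where the last map is induced by $\Theta\to\L$, $\theta\mapsto f\theta$.
The composite is multiplication by $f^k$, which is injective.
So the first map is injective too.
\end{proof}

\section{Depth and division of leading terms}\label{division}

We need the classical bound of depth by dimension (compare \cite[Prop.\,1.2.13]{BH93}).
We include a direct proof.

\begin{lem}\label{support}
Let $s$ be a section of a coherent $\O$--module $\M$ such that $s_z\ne0$.
Then $\dim_z(\supp s)\ge\depth_z(\M)$.
\end{lem}

\begin{proof}
Set $R=\O_z$.
The support of $s$ is the zero set of the coherent ideal $\Ann(s)$, so its dimension at $z$ is the Krull dimension of $R/\Ann(s_z)\cong Rs_z$.
We show by induction on $r$ that $\dim(Ru)\ge r$ for any element $u\ne0$ of a finite $R$--module $M$ of depth $r$.

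For $r=0$ this is clear.
For $r\ge1$, let $a\in\m_z$ be a non--zero divisor on $M$.
By Krull's intersection theorem, $u=a^jv$ for some $j\in\N$ and some $v\in M$ with non--zero class $\bar v\in M/aM$.
Then $Ru\cong Rv$, and $R\bar v$ is a quotient of $Rv/aRv$.
The induction hypothesis for $M/aM$ gives
\[
\dim(Ru)=1+\dim(Rv/aRv)\ge1+\dim(R\bar v)\ge r.\qedhere
\]
\end{proof}

\begin{thm}[M.~Schulze]\label{main}
Assume that $\Sym_\O\L$ has no $\O$--torsion and that $\V_0=\U$ outside a closed set $Z\subset\Sing(D)$.
If
\begin{equation}\label{bound}
\depth_z(S^k)\ge\dim_z(Z)+2\quad\text{for all }z\in Z\text{ and }k\in\N,
\end{equation}
then $\V_0=\U$ on all of $X$.
Where $\L\cong\O\oplus A$, it suffices to check \eqref{bound} for the modules $\Sym^k_\O A$ in place of the $S^k$.
\end{thm}

\begin{proof}
We identify $S^k=\U_k/\U_{k-1}$ by Lemma \ref{graded}.
Let $z\in Z$ and $P\in\V_{0,z}$, and let $f$ be an equation of $D$ near $z$.
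By Lemma \ref{clear}, there is a power $g=f^m$ with $m\ge1$ such that $gP\in\U_{k,z}$ for some $k$.
Keeping $g$ fixed, we prove $P\in\U_z$ by induction on $k$.
If $k=-1$ then $P=0$.

Let $k\ge0$.
Restrict to a neighbourhood of $z$ on which $P$ and $gP$ are sections of $\V_0$ and $\U_k$ respectively.
Let $s$ be the class of $gP$ in the coherent sheaf
\[
\M=S^k/gS^k=\U_k/(g\U_k+\U_{k-1}).
\]
At a point $y\notin Z$, we have $P_y\in\U_y$ by hypothesis.
The module $\U_y/\U_{k,y}$ is torsion free, being filtered with quotients $S^j_y$ for $j>k$.
So $gP_y\in\U_{k,y}$ forces $P_y\in\U_{k,y}$, and then $s_y=0$.
Thus $\supp s\subset Z$.

On the other hand, $g\in\m_z$ is a non--zero divisor on $S^k_z$, so
\[
\depth_z(\M)=\depth_z(S^k)-1>\dim_z(Z).
\]
Lemma \ref{support} now shows that $s_z=0$.
This means that $g(P-Q)\in\U_{k-1,z}$ for some $Q\in\U_{k,z}$.
Since $P-Q\in\V_{0,z}$, the induction hypothesis gives $P-Q\in\U_z$, and hence $P\in\U_z$.

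The last assertion holds because $\Sym^k_\O(\O\oplus A)\cong\bigoplus_{j\le k}\Sym^j_\O A$ and the depth of a direct sum is the least depth of a summand.
\end{proof}

The last assertion covers Euler homogeneous divisors, for which locally $\chi(f)=f$ for some equation $f$ and some vector field $\chi$.
Indeed $\theta\mapsto\theta(f)/f$ then splits $\L$ as $\O\chi\oplus\Ann_\Theta(f)$.
Note also that $Z$ need not be analytic.
We used only that $\dim_z(Z)$ bounds the dimension of the analytic germs at $z$ contained in $Z$.

\section{Logarithmic vector fields with at most one relation}\label{relation}

One can always take $Z=\Sing(D)$ as the exceptional set in Theorem \ref{main}.
This is classical, and we check it by evaluating on monomials as in \cite[\S2]{Sch07}.

\begin{lem}\label{smooth}
$\V_0=\U$ outside $\Sing(D)$.
\end{lem}

\begin{proof}
Outside $D$, we have $\U=\D$.
At a smooth point of $D$, choose coordinates $y_1,\dots,y_{n-1},t$ with $D=(t)$, so that $\partial_{y_1},\dots,\partial_{y_{n-1}},t\partial_t$ is a basis of $\L$.
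Let $P=\sum p_{\beta,j}\partial_t^j\partial_y^\beta\in\V_0$.
The terms with $p_{\beta,j}\in(t^j)$ lie in $\U$ by Lemma \ref{clear}, and we subtract them from $P$.
If any term remains, take one with $|\beta|+j$ minimal.
Then $\beta!j!p_{\beta,j}=P(y^\beta t^j)\in(t^j)$, a contradiction.
\end{proof}

\begin{cor}[F.J.~Calder\'on--Moreno]\label{free}
If $D$ is free then $\V_0=\U$.
\end{cor}

\begin{proof}
The $S^k$ are locally free, so they have depth $n$, and $\dim\Sing(D)\le n-2$.
Apply Lemma \ref{smooth} and Theorem \ref{main} with $Z=\Sing(D)$.
\end{proof}

The conclusion persists if $\L$ needs one more generator.

\begin{thm}\label{plusone}
If $\L_x$ can be generated by $n+1$ elements, then $\V_0=\U$ near $x$.
\end{thm}

\begin{proof}
After shrinking $X$, sections $\theta_0,\dots,\theta_n$ generate $\L$ everywhere.
Let $z\in X$ and $R=\O_z$.
Since $f\Theta\subset\L\subset\Theta$, the module $\L_z$ is torsion free of rank $n$.
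So there is a non--trivial relation $\sum_ia_i\theta_i=0$, unique up to a factor in the fraction field of $R$.
As $R$ is factorial, we may choose $a_0,\dots,a_n\in R$ without a common factor, and then this relation generates all others.
Hence
\[
\Sym_R\L_z=R[T_0,\dots,T_n]/(\ell),\qquad\ell=\sum_ia_iT_i.
\]
The primitive linear form $\ell$ is prime in the factorial ring $R[T]$ and divides no non--zero element of $R$.
So $\Sym_R\L_z$ is torsion free.
The free resolutions
\[
0\longrightarrow R[T]_{k-1}\overset{\ell}{\longrightarrow}R[T]_k\longrightarrow S^k_z\longrightarrow0
\]
give $\depth_z(S^k)\ge n-1$ by the Auslander--Buchsbaum formula.

Let $Z\subset\Sing(D)$ be the closed analytic set where $\L$ is not free.
By Corollary \ref{free} and Theorem \ref{main}, it remains to see that $\dim_z(Z)\le n-3$ if $z\in Z$.
Near $z$, all $a_i$ vanish on $Z$, since a module of rank $n$ with $n$ generators is free.
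Let $\p\subset R$ be a prime containing all $a_i$.
Then $(\L_z)_\p$ needs $n+1$ generators and is not free.
But $\L_z$ is isomorphic to the kernel of
\[
(f,\partial_1(f),\dots,\partial_n(f))\colon R^{n+1}\longrightarrow R,
\]
and such a kernel is free over a regular local ring of dimension at most $2$.
So $\p$ has height at least $3$, as required.
\end{proof}

The second criterion in \cite[\S4]{Sch07} is the next statement under two further hypotheses: $D$ is Euler homogeneous, and the entries of $a$ generate an ideal of grade at least $\dim_z(Z)+3$.
The proof given there uses a result of C.~Huneke \cite{Hun81}.

\begin{cor}\label{second}
Assume that $\V_0=\U$ outside a set $Z$ and that, for each $z\in Z$, there are an isomorphism $\L_z\cong\O_z\oplus A_z$ and an exact sequence
\[
0\longrightarrow\O_z\overset{a}{\longrightarrow}\O_z^m\longrightarrow A_z\longrightarrow0.
\]
Then $\V_0=\U$ on all of $X$.
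\end{cor}

\begin{proof}
Comparing ranks gives $m=n$.
So Theorem \ref{plusone} applies at each $z\in Z$.
\end{proof}

\begin{cor}[M.~Schulze]
If $n=3$ and all singularities of $D$ are isolated and quasi--homogeneous, then $\V_0=\U$.
\end{cor}

\begin{proof}
At a singular point, $\L=\O\chi\oplus\Ann_\Theta(f)$ for a quasi--homogeneous equation $f$.
The partial derivatives of $f$ form a regular sequence, so the three fields $\partial_i(f)\partial_j-\partial_j(f)\partial_i$ with $i<j$ generate $\Ann_\Theta(f)$.
Thus $\L$ has four generators and Theorem \ref{plusone} applies.
The other points are covered by Lemma \ref{smooth}.
\end{proof}

We close with a family of non--isolated singularities.
For $n=3$ it is the example treated in \cite[\S4]{Sch07}, with generators due to J.~Wiens \cite{Wie01}.

\begin{exa}
Let $n\ge3$, $h=x_1+x_2+x_3$, and $D=(x_1x_2x_3h)\subset\C^n$.
Modulo $\partial_4,\dots,\partial_n$, a logarithmic vector field has the form $\sum_{i\le3}b_ix_i\partial_i$ with $\sum_{i\le3}b_ix_i\in(h)$.
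After subtracting a multiple of $\sum_{i\le3}x_i\partial_i$, we have $\sum_{i\le3}b_ix_i=0$.
The field is then a combination of the $\eta_{i,j}=x_ix_j(\partial_i-\partial_j)$ with $i<j\le3$.
So $\L$ has $n+1$ generators, and $\V_0=\U$ by Theorem \ref{plusone}.

The generating relation is $x_1\eta_{2,3}-x_2\eta_{1,3}+x_3\eta_{1,2}=0$.
Hence $D$ fails to be free exactly on $Z=\{x_1=x_2=x_3=0\}$.
For this $Z$, the grade condition recalled before Corollary \ref{second} holds only if $n=3$.
\end{exa}

\end{document}
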